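\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\textbf{Global weak solutions and weak-strong uniqueness for the incompressible two-fluid equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the two-fluid equations for two incompressible viscous phases with surface tension have global weak solutions in two and three space dimensions. The data are of arbitrary size, either phase may vanish, and no drag is required. The proof combines a Bresch-Desjardins estimate, in which the pressure cancels, with test functions that depend on the volume fraction. We also prove weak-strong uniqueness. Finally, we show that without surface tension a uniform limit of uniformly Lipschitz solutions can fail to be a solution.
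\end{abstract}
\medbreak
{\small\textbf{Key words and phrases:} Two-fluid model; Two-layer shallow water; Bresch-Desjardins entropy; Global weak solutions; Weak-strong uniqueness.}

\section{Introduction}
Let $\T=\R^d/\mathbb Z^d$, with $d=2$ or $d=3$. We study a mixture of two incompressible fluids, each moving with its own velocity. In $(0,\infty)\times\T$, and for $i=1,2$, the equations are
\begin{equation}\label{sys}
\begin{cases}
\partial_t\alpha_i+\dive(\alpha_iu_i)=0,\\
\rho_i\big[\partial_t(\alpha_iu_i)+\dive(\alpha_iu_i\otimes u_i)\big]+\alpha_i\nabla P_i
=2\mu_i\dive(\alpha_i\D u_i)+(-1)^i\alpha_1\alpha_2F(u_1-u_2),\\
\alpha_1+\alpha_2=1,\qquad P_1-P_2=g\alpha_1-\kappa\Delta\alpha_1.
\end{cases}
\end{equation}
The unknowns are the volume fractions $\alpha_i\in[0,1]$, the velocities $u_i\in\R^d$ and the pressures $P_i$, and $\D u$ is the symmetric part of $\nabla u$. The densities $\rho_i$ and the viscosities $\mu_i$ are positive constants, and
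\[
\kappa>0,\qquad g\ge0,\qquad F(w)=(k_0+k_1|w|)w,\quad k_0,k_1\ge0,
\]
describe the surface tension, the interfacial pressure and the drag between the phases. The initial conditions are
\begin{equation}\label{ic}
\alpha_i|_{t=0}=\alpha_{i,0},\qquad \alpha_iu_i|_{t=0}=\alpha_{i,0}u_{i,0}.
\end{equation}

System \eqref{sys} is the incompressible form of the two-fluid, or Euler-Euler, model of multiphase flow \cite{DP,IH}. For $d=2$ it also describes two viscous shallow layers under a rigid lid. If viscosity and surface tension are neglected, the system loses hyperbolicity unless the relative velocity is small compared with $\sqrt g$, see \cite{RT,KSS}. In the hyperbolic regime, local smooth solutions were constructed in \cite{GLS,BR}. It has long been known that viscosity and surface tension remove the unbounded growth of short waves in the linearized problem \cite{RT}. Long waves can remain unstable, and their nonlinear evolution has been studied numerically and on model problems, see \cite{KY,LFCR}.

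Global results are available when both phases are compressible, so that the pressure is a given function of the two partial densities. In that case Bresch, Desjardins, Ghidaglia and Grenier \cite{BDGG} obtained global weak solutions in three dimensions, with surface tension and with viscosities proportional to the partial densities. This is the closest earlier work. Bresch, Huang and Li \cite{BHL} treated the one-dimensional problem without surface tension, and small strong solutions were studied in \cite{EWW}. To our knowledge, no global existence result for large data is known for incompressible phases in several dimensions.

Here we prove such a result, for all values of the constants in \eqref{sys}. We also prove that a weak solution coincides with a smooth solution having the same data, as long as the latter exists with both phases present. For $\alpha_1\equiv1$ the system reduces to the incompressible Navier-Stokes equations, so these statements are the analogue for \eqref{sys} of Leray's theory.

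The main difficulty is the term $\alpha_i\nabla P_i$, which is not in divergence form. For compressible phases the entropy of Bresch and Desjardins \cite{BD,BDL} controls the gradient of the pressure. In \eqref{sys} the pressure is a Lagrange multiplier and this control is lost. For the same reason we cannot truncate the velocity as in \cite{LV,AS}, which is the usual way of excluding concentrations in the convective term near vacuum. We use instead pairs of test functions $(\varphi_1,\varphi_2)$ which depend on $\alpha_1$ and are such that $\alpha_1\varphi_1+\alpha_2\varphi_2$ is divergence free. These pairs do not see the multiplier, and they have two useful properties. First, the Bresch-Desjardins test functions $\nabla\log\alpha_i$ satisfy the constraint. Second, $\varphi_i$ can be switched off where phase $i$ is almost absent, at the price of a small and local change of the other test function. Density-dependent test functions go back to \cite{BDL}. In our argument the cut-off is removed at the end, so that the total momentum balance holds with no defect measure.

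Surface tension enters through the strong compactness of $\nabla\alpha_1$. Our last result shows that this compactness is needed: for $\kappa=0$, small and fast oscillations of the volume fraction exert a drag which survives in the limit.

Section 2 contains the definitions and the statements. In Section 3 we prove global existence, taking for granted the solvability of an approximating system, which is established in Section 4. Sections 5 and 6 deal with weak-strong uniqueness and with the case $\kappa=0$. Three auxiliary lemmas are collected in the Appendix.

\section{Main results}
\subsection{Preliminaries}
Integrals without a domain are over $\T$, sums are over $i=1,2$, and $\|\cdot\|_p$ is the norm of $L^p(\T)$. We write $L^p_TX=L^p(0,T;X)$ and $\A u=\nabla u-\D u$, and $\mathbb P$ is the projection onto divergence-free fields. We set $s_1=1$, $s_2=-1$, and
\[
\alpha=\alpha_1,\qquad a=\alpha_1\alpha_2,\qquad j=\alpha_1u_1+\alpha_2u_2,\qquad w=u_1-u_2,\qquad L=g-\kappa\Delta .
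\]
The sum of the two continuity equations is $\dive j=0$. Moreover
\begin{equation}\label{jw}
u_i=j+s_i(1-\alpha_i)w,\qquad \sum\alpha_i|u_i|^2=|j|^2+a|w|^2 .
\end{equation}
We will also use the momenta $m=\sum\rho_i\alpha_iu_i$ and $z=a(\rho_1u_1-\rho_2u_2)$. With $r=\rho_1\alpha_2+\rho_2\alpha_1$, which is bounded above and away from zero, a direct computation gives
\begin{equation}\label{mz}
r\,\alpha_1u_1=\rho_2\alpha_1j+z,\qquad r\,m=\rho_1\rho_2\,j+(\rho_1-\rho_2)z .
\end{equation}
The energy and its dissipation are
\[
E=\frac12\int\Big(\sum\rho_i\alpha_i|u_i|^2+g\alpha^2+\kappa|\nabla\alpha|^2\Big),\qquad
\mathcal D=\int\Big(\sum2\mu_i\alpha_i|\D u_i|^2+aF(w)\cdot w\Big).
\]
On the initial data we assume
\begin{equation}\label{data}
\alpha_{i,0}\ge0,\quad \sum\alpha_{i,0}=1,\quad \sqrt{\alpha_{i,0}}\in H^1,\quad
\sqrt{\alpha_{i,0}}\,u_{i,0}\in L^2,\quad \dive\sum\alpha_{i,0}u_{i,0}=0 .
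\end{equation}

\subsection{Definitions and main theorems}
\begin{definition}[Admissible pair]
Two functions $\Phi_i(t,x,\xi)\in C^\infty([0,T]\times\T\times[0,1];\R^d)$ form an admissible pair if $\varphi:=\xi\Phi_1+(1-\xi)\Phi_2$ is independent of $\xi$ and divergence free.
\end{definition}

The basic example is
\begin{equation}\label{basic}
\Phi_1=\varphi+(1-\xi)\psi,\qquad \Phi_2=\varphi-\xi\psi,
\end{equation}
where $\varphi(t,x)$ and $\psi(t,x)$ are smooth and $\dive\varphi=0$. Given $(\alpha,u_1,u_2)$, we associate with an admissible pair the functions
\begin{equation}\label{dot}
\varphi_i=\Phi_i,\qquad
\dot\varphi_i=\partial_t\Phi_i+(u_i\cdot\nabla_x)\Phi_i-s_i\alpha_i\dive u_i\,\partial_\xi\Phi_i,
\end{equation}
where the right-hand sides are evaluated at $\xi=\alpha(t,x)$. If the continuity equations hold, then $\dot\varphi_i=(\partial_t+u_i\cdot\nabla)\varphi_i$. Finally, we set
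\[
\mathcal M(\Phi)=\sum\int\big(\rho_i\alpha_iu_i\cdot\dot\varphi_i-2\mu_i\alpha_i\D u_i:\nabla\varphi_i\big)
-\int aF(w)\cdot(\varphi_1-\varphi_2)+\int L\alpha\,\dive(\alpha\varphi_1).
\]

\begin{definition}[Global weak solution]\label{def}
A triplet $(\alpha,u_1,u_2)$ is a global weak solution of \eqref{sys}-\eqref{ic} if the following holds for every $T>0$.
\begin{itemize}
\item[(1)] $0\le\alpha\le1$, $\alpha\in C([0,T];L^2)\cap L^2_TH^2$, $\sqrt{\alpha_i}\in L^\infty_TH^1$ and $\sqrt{\alpha_i}u_i\in L^\infty_TL^2$.
\item[(2)] There are measurable matrix fields, denoted by $\nabla u_i$, such that $\sqrt{\alpha_i}\nabla u_i\in L^2_TL^2$ and
\begin{equation}\label{grad}
\nabla(\alpha_iu_i)=\alpha_i\nabla u_i+u_i\otimes\nabla\alpha_i .
\end{equation}
\item[(3)] The continuity equations hold in the sense of distributions, and $\alpha_i(0)=\alpha_{i,0}$.
\item[(4)] For every admissible pair and a.e.\ $t\in(0,T)$,
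\begin{equation}\label{weak}
\Big[\sum\rho_i\int\alpha_iu_i\cdot\varphi_i\Big]_0^t=\int_0^t\mathcal M(\Phi)\,ds,
\end{equation}
where the value at time $0$ is computed from the data.
\item[(5)] $E(t)+\int_0^t\mathcal D\,ds\le E(0)$ for a.e.\ $t\in(0,T)$.
\end{itemize}
\end{definition}

The values of $u_i$ and $\nabla u_i$ on $\{\alpha_i=0\}$ play no role, and we take them to be zero. Defining the gradient through \eqref{grad} is customary for degenerate viscosities, see \cite{LV}. By (1)-(3) we have $\alpha_iu_i\in L^2_TW^{1,1}$ and
\begin{equation}\label{ae}
\partial_t\alpha_i+u_i\cdot\nabla\alpha_i=-\alpha_i\dive u_i\qquad\text{a.e.}
\end{equation}

\begin{theorem}[Global existence]\label{thm1}
For all data satisfying \eqref{data}, problem \eqref{sys}-\eqref{ic} has a global weak solution.
\end{theorem}

\begin{theorem}[Weak-strong uniqueness]\label{thm2}
Let $(\tilde\alpha,\tilde u_1,\tilde u_2)$ be a smooth solution of \eqref{sys} on $[0,T]\times\T$ with $0<\tilde\alpha<1$. Then every weak solution with the same initial data coincides with it a.e.\ in $(0,T)\times\T$.
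\end{theorem}

\begin{theorem}[Loss of compactness without surface tension]\label{thm3}
Let $\kappa=g=k_0=k_1=0$ and $\rho_i=\mu_i=1$. There exist $T_0>0$ and smooth solutions $(\alpha^n,u_1^n,u_2^n)$ of \eqref{sys} on $[0,T_0]\times\T$ which are bounded in $L^\infty_{T_0}W^{1,\infty}$, have $\alpha^n$ uniformly away from $0$ and $1$, and converge uniformly to a triplet which does not satisfy \eqref{weak}.
\end{theorem}

\begin{remark}
A smooth weak solution with $0<\alpha<1$ solves \eqref{sys} classically. Indeed, let $R_i$ be the residual of the $i$-th momentum equation with $P_1=L\alpha$ and $P_2=0$. Testing with \eqref{basic} gives $\alpha_2R_1=\alpha_1R_2$ and $R_1+R_2=-\nabla P$ for some $P$. Hence $R_i=-\alpha_i\nabla P$, and it suffices to add $P$ to both pressures.
\end{remark}

\begin{remark}
Theorem \ref{thm3} shows that for $\kappa=0$ the bounds in Definition \ref{def} do not imply sequential stability. It does not exclude the existence of global weak solutions for $\kappa=0$, a question which we leave open.
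\end{remark}

\section{Global existence}
In this section we prove Theorem \ref{thm1}, assuming Proposition \ref{approx} below.

\subsection{The approximating system}
We add mass diffusion, hyperviscosity, a singular potential and a capillarity of higher order, as is done for a single compressible fluid in \cite{BD2,VY}. We do this in a way which preserves the constraint $\alpha_1+\alpha_2=1$. Let $0<\eps\le\delta\le1$ and $\Psi(\xi)=\xi^{-8}+(1-\xi)^{-8}$, and define
\begin{gather*}
\pi=L\alpha+\delta\Psi'(\alpha)+\delta\Delta^2\alpha,\qquad
E_\delta=E+\delta\int\Big(\Psi(\alpha)+\frac12|\Delta\alpha|^2\Big),\\
\mathcal N=-\langle\pi,\Delta\alpha\rangle=\int\Big((g+\delta\Psi''(\alpha))|\nabla\alpha|^2+\kappa|\Delta\alpha|^2+\delta|\nabla\Delta\alpha|^2\Big),
\end{gather*}
where $\langle\cdot,\cdot\rangle$ is the duality between $H^{-1}$ and $H^1$. The unknowns are $(\alpha,j,w)$, with $\dive j=0$, and the velocities are given by \eqref{jw}. The continuity equations become
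\begin{equation}\label{acont}
\partial_t\alpha_i+\dive q_i=0,\qquad q_i=\alpha_iu_i-\eps\nabla\alpha_i ,
\end{equation}
and they are equivalent to each other. The momentum equations become
\begin{equation}\label{amom}
\Big[\sum\rho_i\int\alpha_iu_i\cdot\varphi_i\Big]_0^t
=\int_0^t\Big(\sum\rho_i\int u_i\cdot(\alpha_i\partial_t+q_i\cdot\nabla)\varphi_i+\mathcal F(\varphi,\psi)\Big)ds,
\end{equation}
where $\varphi_i=\varphi+s_i(1-\alpha_i)\psi$, $\dive\varphi=0$, and
\[
\mathcal F(\varphi,\psi)=\langle\pi,\dive(\alpha\varphi_1)\rangle-\int\Big(\sum2\mu_i\alpha_i\D u_i:\nabla\varphi_i+aF(w)\cdot\psi
+\eps\Delta j\cdot\Delta\varphi+\eps\Delta w\cdot\Delta\psi\Big).
\]

\begin{proposition}\label{approx}
Let $(\alpha_0,j_0,w_0)$ be smooth, with $0<\alpha_0<1$ and $\dive j_0=0$. There is a triplet $(\alpha,j,w)$ with these initial data such that, for every $T>0$,
\begin{equation}\label{areg}
\alpha\in L^\infty_TH^2\cap L^2_TH^3,\qquad \partial_t\alpha\in L^2_TH^1,\qquad j,w\in L^\infty_TL^2\cap L^2_TH^2,\qquad c\le\alpha\le1-c,
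\end{equation}
where $c>0$ depends only on $\delta$ and $E_\delta(0)$. It satisfies \eqref{acont}, and it satisfies \eqref{amom} for a.e.\ $t$ whenever $\varphi,\psi\in L^2_TH^2\cap H^1(0,T;L^2)$ and $\dive\varphi=0$. Moreover, for a.e.\ $t$,
\begin{equation}\label{aen}
E_\delta(t)+\int_0^t\Big(\mathcal D+\eps\big(\mathcal N+\|\Delta j\|_2^2+\|\Delta w\|_2^2\big)\Big)ds\le E_\delta(0).
\end{equation}
\end{proposition}

We regularize the data \eqref{data} as follows. Let $\omega_\eta$ be a nonnegative mollifier, and set $\alpha^\eta_{i,0}=(1-2\eta)\,\omega_\eta*\alpha_{i,0}+\eta$ and $j_0^\eta=\omega_\eta*j_0$. Then $\alpha^\eta_0\to\alpha_0$ in $H^1$, and by convexity $\|\nabla\sqrt{\alpha^\eta_{i,0}}\|_2\le\|\nabla\sqrt{\alpha_{i,0}}\|_2$. Since $a_0^\eta$ is smooth and positive, we can choose smooth $w^\eta_0$ with $\sqrt{a^\eta_0}\,w^\eta_0\to\sqrt{a_0}\,w_0$ in $L^2$. By \eqref{jw}, $\sqrt{\alpha^\eta_{i,0}}\,u^\eta_{i,0}\to\sqrt{\alpha_{i,0}}\,u_{i,0}$ in $L^2$. We let $\eta=\eta(\delta)$ tend to zero so slowly that
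\begin{equation}\label{e0}
E_\delta(0)\to E(0)\qquad\text{as }\delta\to0 .
\end{equation}
In the rest of this section $C$ denotes constants which are independent of $\eps$ and $\delta$.

\subsection{A priori estimates}
\begin{proposition}[Bresch-Desjardins estimate]\label{BDprop}
For every small $\delta>0$ there is $\eps=\eps(\delta)\in(0,\delta]$ such that the solution of Proposition \ref{approx} with the above data satisfies, for every $T>0$,
\begin{equation}\label{BDest}
\sum\Big(\|\nabla\sqrt{\alpha_i}\|^2_{L^\infty_TL^2}+\|\sqrt{\alpha_i}\nabla u_i\|^2_{L^2_TL^2}\Big)+\int_0^T\mathcal N\,dt\le C(1+T).
\end{equation}
\end{proposition}

\begin{proof}
Let $l_i=\log\alpha_i$. By \eqref{areg} we may take $\varphi=0$ and $\psi=\nabla(l_1-l_2)=\nabla\alpha/a$ in \eqref{amom}. Then $\varphi_i=\nabla l_i$ and $\langle\pi,\dive(\alpha\varphi_1)\rangle=-\mathcal N$.

We compute the inertial terms, omitting the index $i$ and summing over $k,h=1,\dots,d$. Put $b=q/\alpha=u-\eps\nabla l$. Equation \eqref{acont} reads $\partial_tl+b\cdot\nabla l=-\dive b$, and differentiating it we find
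\[
(\alpha\partial_t+q\cdot\nabla)\partial_kl=-\partial_h(\alpha\,\partial_kb_h).
\]
Multiplication by $u_k$ and by $2\partial_kl$ gives, respectively,
\begin{align*}
\int u\cdot(\alpha\partial_t+q\cdot\nabla)\nabla l&=\int\alpha\big(|\D u|^2-|\A u|^2-\eps\,\D u:\nabla^2l\big),\\
\frac{d}{dt}\int\alpha|\nabla l|^2&=2\int\alpha\,\D u:\nabla^2l-2\eps\int\alpha|\nabla^2l|^2 .
\end{align*}
The second identity, multiplied by $\mu_i$, cancels the viscous term of $\mathcal F$. Therefore the functional
\[
\mathcal B=\sum\int\alpha_i\big(\rho_iu_i\cdot\nabla l_i+\mu_i|\nabla l_i|^2\big)
\]
satisfies, in integrated form,
\begin{equation}\label{BDid}
\begin{split}
\frac{d\mathcal B}{dt}&+\mathcal N+\sum\int\alpha_i\big(\rho_i|\A u_i|^2+2\eps\mu_i|\nabla^2l_i|^2\big)\\
&=\sum\rho_i\int\alpha_i\big(|\D u_i|^2-\eps\,\D u_i:\nabla^2l_i\big)-\int F(w)\cdot\nabla\alpha-\eps\int\Delta w\cdot\Delta\psi .
\end{split}
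\end{equation}
By Young's inequality, the first term on the right is at most $C\mathcal D+2\eps\sum\mu_i\int\alpha_i|\nabla^2l_i|^2$.

The drag term has lost the weight $a$, and we recover it in two steps. First, $\dive j=0$ means that
\begin{equation}\label{slip}
w\cdot\nabla\alpha=-\sum\alpha_i\dive u_i .
\end{equation}
Second, $G=a(1-2\alpha)$ satisfies $\nabla\alpha=\nabla G+6a\nabla\alpha$. With $K=k_0+k_1|w|$ we obtain
\[
-\int F(w)\cdot\nabla\alpha=\int G\dive F(w)+6\int aK\sum\alpha_i\dive u_i .
\]
Now $|G|\le a$, and $|\dive F(w)|\le CK|\D w|$ because the Jacobian matrix of $F$ is symmetric. Since $\|\sqrt aK\|_2\le C$ by \eqref{jw} and \eqref{aen}, the drag term is at most $C\mathcal D^{1/2}$.

Finally, $\alpha$ stays in a compact subset of $(0,1)$ which does not depend on $\eps$. Moser's inequality gives $\|\Delta\psi\|_2^2\le C_\delta(1+\|\nabla\Delta\alpha\|_2^2)$, with $C_\delta$ independent of $\eps$ and $t$. We choose $\eps\le\delta$ with $\eps C_\delta\le\delta/2$. The last term of \eqref{BDid} is then at most $\eps\|\Delta w\|_2^2+1+\mathcal N/2$, and we arrive at
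\[
\frac{d\mathcal B}{dt}+\frac12\mathcal N+\sum\rho_i\int\alpha_i|\A u_i|^2\le C(1+\mathcal D)+\eps\|\Delta w\|_2^2 .
\]
Since $\mathcal B(0)\le C$ and $\mathcal B\ge2\sum\mu_i\|\nabla\sqrt{\alpha_i}\|_2^2-CE$, estimate \eqref{BDest} follows from \eqref{aen}.
\end{proof}

From now on $\eps=\eps(\delta)$. We call an admissible pair \emph{truncated} if $\Phi_1$ vanishes for $\xi$ near $0$ and $\Phi_2$ vanishes for $\xi$ near $1$, uniformly in $(t,x)$.

\begin{lemma}\label{consist}
For every admissible pair, the approximate solutions satisfy
\begin{equation}\label{weakerr}
\Big[\sum\rho_i\int\alpha_iu_i\cdot\varphi_i\Big]_0^t=\int_0^t\big(\mathcal M(\Phi)+I\big)ds
\end{equation}
for a.e.\ $t$, where $\mathcal M(\Phi)$ and $I$ are bounded in $L^2(0,T)$ uniformly in $\delta$. If the pair is truncated, then $I\to0$ in $L^1(0,T)$ as $\delta\to0$.
\end{lemma}

\begin{proof}
The energy bound gives $|\mathcal M(\Phi)|\le C(1+\mathcal D^{1/2}+\|\Delta\alpha\|_2)$, which is bounded in $L^2(0,T)$. We use \eqref{amom} with $\varphi=\xi\Phi_1+(1-\xi)\Phi_2$ and $\psi=(\Phi_1-\Phi_2)(t,x,\alpha)$. The functions $\varphi_i$ are then those of \eqref{dot}, and \eqref{acont} yields \eqref{weakerr} with $I=I_1+I_2+I_3$, where
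\begin{align*}
I_1&=\eps\sum\rho_i\int u_i\cdot\Big(s_i\big(\alpha_i\Delta\alpha_i-|\nabla\alpha_i|^2\big)\partial_\xi\Phi_i-(\nabla\alpha_i\cdot\nabla_x)\Phi_i\Big),\\
I_2&=-\eps\int(\Delta j\cdot\Delta\varphi+\Delta w\cdot\Delta\psi)-\delta\int\nabla\Delta\alpha\cdot\nabla\dive(\alpha\varphi_1),\\
I_3&=\delta\int\Psi'(\alpha)\dive(\alpha\varphi_1).
\end{align*}
We write $\nabla\alpha_i=2\sqrt{\alpha_i}\nabla\sqrt{\alpha_i}$ and use Lemma \ref{bernis} to get $|I_1|\le C\eps(1+\|\Delta\alpha\|_2)$. The same lemma gives $\|\psi\|_{H^2}+\|\alpha\varphi_1\|_{H^2}\le C(1+\|\Delta\alpha\|_2)$. Since $\eps\le\delta$,
\[
|I_2|\le C\Big(\sqrt\eps\|\Delta j\|_2+\sqrt\eps\|\Delta w\|_2+\sqrt\delta\|\nabla\Delta\alpha\|_2\Big)\cdot\sqrt\delta\,(1+\|\Delta\alpha\|_2).
\]
By \eqref{aen} and \eqref{BDest}, the first factor is bounded in $L^2(0,T)$, while the second one is bounded in $L^\infty(0,T)$ and tends to zero in $L^2(0,T)$. Thus $I_1$ and $I_2$ are bounded in $L^2(0,T)$ and tend to zero in $L^1(0,T)$.

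Next, $\alpha\varphi_1=\alpha\varphi+a\psi$, $\dive\varphi=0$ and $a^2\Psi''(\alpha)\le C\Psi(\alpha)$. Hence
\[
|I_3|=\delta\Big|\int a\Psi''(\alpha)\,\psi\cdot\nabla\alpha\Big|\le CE_\delta^{1/2}\mathcal N^{1/2},
\]
which is bounded in $L^2(0,T)$. If the pair is truncated, then $\alpha\varphi_1=0$ where $\alpha$ is close to $0$, and $\alpha\varphi_1=\varphi$ where $\alpha$ is close to $1$. So $\Psi'(\alpha)$ is bounded where $\dive(\alpha\varphi_1)\ne0$, and $|I_3|\le C\delta$.
\end{proof}

\subsection{Compactness}
The next lemma will be used both for the limit $\delta\to0$ and in Section 4.

\begin{lemma}\label{compact}
Let $(\alpha^n,j^n,w^n)$ have the regularity \eqref{areg}, with $\dive j^n=0$. Assume that
\begin{itemize}
\item[(1)] $\sqrt{\alpha_i^n}u_i^n$ and $\nabla\sqrt{\alpha_i^n}$ are bounded in $L^\infty_TL^2$, and $\sqrt{\alpha_i^n}\nabla u_i^n$ and $\Delta\alpha^n$ are bounded in $L^2_TL^2$;
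\item[(2)] each Fourier coefficient of $\alpha^n$, $\mathbb Pm^n$ and $z^n$ is bounded in $H^1(0,T)$ for large $n$.
\end{itemize}
Then there is a triplet $(\alpha,u_1,u_2)$ satisfying (1) and (2) of Definition \ref{def} such that, along a subsequence,
\begin{equation}\label{conv}
\begin{gathered}
\alpha^n\to\alpha\ \text{ in }C([0,T];L^2)\cap L^2_TH^1,\qquad \alpha_i^nu_i^n\to\alpha_iu_i\ \text{ in }L^2_TL^2,\\
\Delta\alpha^n\rightharpoonup\Delta\alpha\quad\text{and}\quad \alpha_i^n\nabla u_i^n\rightharpoonup\alpha_i\nabla u_i\ \text{ in }L^2_TL^2 .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The convergence of $\alpha^n$ follows from Lemma \ref{AL}. By Lemma \ref{bernis}, $\nabla\sqrt{\alpha_i^n}$ is bounded in $L^4_TL^4$, so that
\begin{equation}\label{43}
|u_i^n||\nabla\alpha^n|=2\big|\sqrt{\alpha_i^n}u_i^n\big|\,\big|\nabla\sqrt{\alpha_i^n}\big|\quad\text{is bounded in }L^4_TL^{4/3}.
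\end{equation}
Consequently $\alpha_i^nu_i^n$ and $a^nu_i^n$ are bounded in $L^2_TW^{1,4/3}$, which embeds in $L^2_TH^{1/4}$ for $d\le3$. By Lemma \ref{AL} we may assume that $\mathbb Pm^n$ and $z^n$ converge strongly in $L^2_TL^2$, and that $m^n$ and $j^n$ converge weakly. The limits $m,z,j$ satisfy the second relation in \eqref{mz}, because $r^n\to r$ a.e.

We now argue as for the inhomogeneous Navier-Stokes equations \cite{Lions}. By \eqref{mz} and $\dive j^n=0$,
\[
\rho_1\rho_2\int_0^T\!\!\int\frac{|j^n|^2}{r^n}=\int_0^T\!\!\int\Big(\mathbb Pm^n-\frac{\rho_1-\rho_2}{r^n}z^n\Big)\cdot j^n
\longrightarrow\rho_1\rho_2\int_0^T\!\!\int\frac{|j|^2}{r}.
\]
Thus $j^n/\sqrt{r^n}$, and hence $j^n$, converges strongly in $L^2_TL^2$. By the first relation in \eqref{mz}, so do $\alpha_1^nu_1^n$ and $\alpha_2^nu_2^n=j^n-\alpha_1^nu_1^n$. The limit of $\alpha_i^nu_i^n$ vanishes a.e.\ on $\{\alpha_i=0\}$, since $\sqrt{\alpha_i^n}u_i^n$ is bounded in $L^2_TL^2$. We write this limit as $\alpha_iu_i$. We may assume that $u_i^n\to u_i$ a.e.\ on $\{\alpha_i>0\}$, and Fatou's lemma gives $\sqrt{\alpha_i}u_i\in L^\infty_TL^2$.

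Let $S_i$ be a weak limit of $\sqrt{\alpha_i^n}\nabla u_i^n$, and set $\nabla u_i=S_i/\sqrt{\alpha_i}$ on $\{\alpha_i>0\}$. This gives the last convergence in \eqref{conv}. On $\{\alpha_i>0\}$, identity \eqref{grad} follows from \eqref{43} and the a.e.\ convergence of $u_i^n\otimes\nabla\alpha_i^n$. On $\{\alpha_i=0\}$ both sides of \eqref{grad} vanish a.e., because the Sobolev function $\alpha_iu_i$ vanishes there.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
\emph{Step 1: passage to the limit.} Take $\delta_n\to0$. Assumption (1) of Lemma \ref{compact} holds by \eqref{aen} and \eqref{BDest}. Assumption (2) follows from \eqref{acont} and Lemma \ref{consist}, since for the pairs \eqref{basic}
\begin{equation}\label{pairing}
\sum\rho_i\alpha_iu_i\cdot\varphi_i=m\cdot\varphi+z\cdot\psi .
\end{equation}
A diagonal argument gives a limit $(\alpha,u_1,u_2)$ such that \eqref{conv} holds for every $T$. It satisfies (1)-(3) of Definition \ref{def}. The energy inequality (5) follows from \eqref{aen} and \eqref{e0}, by Fatou's lemma and weak lower semicontinuity.

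We claim that $a^nF(w^n)\to aF(w)$ in $L^1_TL^1$. For the linear part of $F$ this follows from \eqref{conv}. If $k_1>0$, then $a^n|w^n|^3$ is bounded in $L^1_TL^1$, so for every measurable set $Q\subset(0,T)\times\T$
\[
\iint_Qa^n|w^n|^2\le C\Big(\iint_Qa^n\Big)^{1/3}.
\]
Thus $a^n|w^n|w^n$ is equi-integrable and tends to zero in $L^1(\{a=0\})$. It converges a.e.\ on $\{a>0\}$, and the claim follows.

\emph{Step 2: truncated pairs.} If the pair is truncated, then $\nabla_x\Phi_1/\xi$ and $\nabla_x\Phi_2/(1-\xi)$ are smooth. Hence the convective term is a product of two factors $\alpha_i^nu_i^n$ and of a bounded continuous function of $(t,x,\alpha^n)$, and it converges by \eqref{conv}. In the terms containing $\alpha_i^n\dive u_i^n$, $\alpha_i^n\D u_i^n$ or $L\alpha^n$, this weakly convergent factor multiplies a factor which converges strongly in $L^2_TL^2$. Here we use the strong convergence of $\nabla\alpha^n$. Letting $n\to\infty$ in \eqref{weakerr}, we obtain \eqref{weak} for all truncated pairs.

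\emph{Step 3: removal of the truncation.} Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Write $\xi_1=\xi$ and $\xi_2=1-\xi$. Given an admissible pair and $0<\theta<1/4$, define
\[
\Phi_i^\theta=\chi\Big(\frac{\xi_i}{\theta}\Big)\Phi_i+\frac{\xi_k}{\xi_i}\Big(1-\chi\Big(\frac{\xi_k}{\theta}\Big)\Big)\Phi_k,\qquad\{i,k\}=\{1,2\}.
\]
The second term is supported in $\{\xi_i\ge1/2\}$, and $\sum\xi_i\Phi_i^\theta=\sum\xi_i\Phi_i$. So $\Phi^\theta$ is a truncated admissible pair. Uniformly in $\theta$,
\[
|\Phi_i^\theta|+|\nabla_{t,x}\Phi_i^\theta|+\xi_i|\partial_\xi\Phi_i^\theta|\le C .
\]
Therefore the integrands of $\mathcal M(\Phi^\theta)$ are dominated by a constant multiple of
\[
\sum\Big(1+\alpha_i|u_i|^2+\alpha_i|\nabla u_i|^2+|\nabla\sqrt{\alpha_i}|^2\Big)+|\Delta\alpha|^2\in L^1_TL^1 .
\]
It remains to check that they converge a.e. At a point where $0<\alpha<1$, they coincide with those of $\mathcal M(\Phi)$ for small $\theta$. On $\{\alpha_i=1\}$ the terms of the other phase vanish, and $\Phi_i^\theta$ and $\nabla_{t,x}\Phi_i^\theta$ coincide with $\Phi_i$ and $\nabla_{t,x}\Phi_i$. The derivatives in $\xi$ do not coincide, but they are multiplied by $\nabla\alpha$ or by $\dive u_i$. Both vanish a.e.\ on this set: we have $\nabla_{t,x}\alpha=0$ a.e.\ on a level set of $\alpha$, and then $\dive u_i=0$ by \eqref{ae}.

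The left-hand side of \eqref{weak} also converges by dominated convergence. Letting $\theta\to0$ along a sequence gives \eqref{weak} for $\Phi$. \qed

\section{Proof of Proposition \ref{approx}}
In this section $\eps$ and $\delta$ are fixed, and the constants may depend on them.

\subsection{Galerkin approximation}
Let $X_n$ be the space of vector-valued trigonometric polynomials of degree at most $n$, and let $V_n=\mathbb PX_n$. We look for $(\alpha,j,w)$ with values in $H^4\times V_n\times X_n$ such that
\begin{gather}
\partial_t\alpha+\dive(\alpha j+aw)=\eps\Delta\alpha,\label{g1}\\
\sum\rho_i\int\varphi_i\cdot(\alpha_i\partial_t+q_i\cdot\nabla)u_i=\mathcal F(\varphi,\psi)\qquad\text{for all }(\varphi,\psi)\in V_n\times X_n .\label{g2}
\end{gather}
The initial data are $\alpha_0$ and the orthogonal projections of $j_0$ and $w_0$. Equation \eqref{g1} is \eqref{acont}. In \eqref{g2} we have
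\[
\partial_tu_i=\partial_tj+s_i(1-\alpha_i)\partial_tw-w\,\partial_t\alpha,
\]
and we express $\partial_t\alpha$ by \eqref{g1}. The matrix acting on $(\partial_tj,\partial_tw)$ is that of the quadratic form $\sum\rho_i\int\alpha_i|\varphi_i|^2$, which by \eqref{jw} is positive definite when $0<\alpha<1$.

Thus \eqref{g1}-\eqref{g2} is a semilinear heat equation coupled with an ordinary differential equation. On the open set $\{0<\alpha<1\}$, the nonlinearity is locally Lipschitz from $H^4\times V_n\times X_n$ to $H^3\times V_n\times X_n$. The contraction principle, applied to Duhamel's formula, gives a local solution.

\subsection{Uniform estimates}
Take $(\varphi,\psi)=(j,w)$, so that $\varphi_i=u_i$. By \eqref{acont}, the left-hand side of \eqref{g2} is the derivative of the kinetic energy. Moreover
\[
\langle\pi,\dive(\alpha u_1)\rangle=-\langle\pi,\partial_t\alpha\rangle-\eps\mathcal N,
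\]
and $\langle\pi,\partial_t\alpha\rangle$ is the derivative of the remaining part of $E_\delta$. So \eqref{aen} holds with equality. By Lemma \ref{lower}, $c\le\alpha\le1-c$ uniformly in $t$ and $n$. Then $j$ and $w$ are bounded in $L^2$ by \eqref{jw}. For fixed $n$, \eqref{g1} gives $\frac d{dt}\|\alpha\|_{H^4}^2\le C_n(1+\|\alpha\|_{H^4}^2)$, and the solution is global.

The energy identity bounds $\alpha^n$ in $L^\infty_TH^2\cap L^2_TH^3$, and $j^n,w^n$ in $L^\infty_TL^2\cap L^2_TH^2$. Since $H^2$ is an algebra, $u_i^n$ and $q_i^n$ are also bounded in $L^\infty_TL^2\cap L^2_TH^2$, and $\partial_t\alpha^n$ is bounded in $L^2_TH^1$.

\subsection{Identification of the limit}
By \eqref{acont}, identity \eqref{g2} is equivalent to \eqref{amom} for $(\varphi,\psi)\in C^1([0,T];V_n\times X_n)$. For fixed test functions, the integrand on the right of \eqref{amom} is bounded in $L^2(0,T)$. In view of \eqref{pairing}, Lemma \ref{compact} applies. Since $\alpha_i^n\ge c$, the functions $u_i^n$, $q_i^n$ and $\nabla\alpha^n$ converge strongly in $L^2_TL^2$. They are bounded in $L^4_TL^4$, so they converge strongly in $L^3_TL^3$. By interpolation, $\alpha^n$ converges uniformly and in $L^2_TH^2$. Finally, $\partial_t\alpha^n$, $\nabla u_i^n$, $\Delta j^n$ and $\Delta w^n$ converge weakly in $L^2_TL^2$, and $\pi^n$ converges weakly in $L^2_TH^{-1}$.

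These convergences allow us to pass to the limit in \eqref{acont} and \eqref{amom}. Inequality \eqref{aen} follows by lower semicontinuity, and together with Lemma \ref{lower} it gives the stated dependence of $c$. By \eqref{areg}, both sides of \eqref{amom} are continuous with respect to $(\varphi,\psi)$ in $L^2_TH^2\cap H^1(0,T;L^2)$, a space which embeds in $C([0,T];H^1)$. By density, \eqref{amom} holds for all test functions in the statement. \qed

\section{Proof of Theorem \ref{thm2}}
We use the relative energy method, see \cite{GLT} for fluids with capillarity. The smooth velocities $\tilde u_i$ do not form an admissible pair, so we first modify them.

\subsection{The relative energy}
Choose $c_0>0$ with $2c_0\le\tilde\alpha\le1-2c_0$, and $\zeta\in C_c^\infty(0,1)$ with $\zeta=1$ on $[c_0,1-c_0]$. With $\xi_1=\xi$ and $\xi_2=1-\xi$, the pair
\[
\Phi_i=\zeta(\xi)\frac{\tilde\alpha_i}{\xi_i}\tilde u_i+(1-\zeta(\xi))\,\tilde j
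\]
is admissible, because $\sum\xi_i\Phi_i=\tilde j$. It satisfies $\Phi_i(t,x,\tilde\alpha)=\tilde u_i$. Let $(\alpha,u_1,u_2)$ be a weak solution, and denote by $U_i$ and $\dot U_i$ the corresponding functions \eqref{dot}. Set
\[
\beta=\alpha-\tilde\alpha,\qquad v_i=u_i-U_i,\qquad
\mathcal R=\frac12\int\Big(\sum\rho_i\alpha_i|v_i|^2+g\beta^2+\kappa|\nabla\beta|^2\Big).
\]
Then $\mathcal R(0)=0$, and $\sum\alpha_iv_i=j-\tilde j$ is divergence free. Since $\beta$ has zero mean, $\|\beta\|_{H^1}^2\le C\mathcal R$. For the set $B=\{x:|\beta(t,x)|>c_0\}$, the inequalities of Chebyshev and Sobolev give
\begin{equation}\label{bad}
|B|^{1/3}\le C\|\beta\|_6^2\le C\mathcal R .
\end{equation}
Formula \eqref{dot}, evaluated on the smooth solution, gives $\dot{\tilde u}_i:=(\partial_t+\tilde u_i\cdot\nabla)\tilde u_i$. Since $\Phi_i$ is smooth, it follows that
\begin{equation}\label{Ucomp}
\begin{gathered}
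|U_i-\tilde u_i|\le C|\beta|,\qquad |\nabla(U_i-\tilde u_i)|\le C(|\beta|+|\nabla\beta|),\\
|\dot U_i-\dot{\tilde u}_i|\le C\big(|\beta|+|\nabla\beta|+|v_i|+|\D v_i|\big).
\end{gathered}
\end{equation}

The continuity equations of the two solutions give
\[
\frac{d}{dt}\,\frac12\int\alpha_i|U_i|^2=\int\alpha_iU_i\cdot\dot U_i,\qquad
\frac{d}{dt}\int\Big(\frac{\tilde\alpha}2-\alpha\Big)L\tilde\alpha=\int\big(L\tilde\alpha\dive(\alpha u_1)+L\beta\dive(\tilde\alpha\tilde u_1)\big).
\]
We add these identities, the first one multiplied by $\rho_i$, to the energy inequality, and we subtract \eqref{weak}. For a.e.\ $t$ we obtain $\mathcal R(t)\le\int_0^tJ\,ds$, where
\begin{equation}\label{J}
\begin{split}
J={}&-\sum\int\alpha_i\big(\rho_iv_i\cdot\dot U_i+2\mu_i\D u_i:\D v_i\big)-\int aF(w)\cdot(v_1-v_2)\\
&+\int L\tilde\alpha\dive(\alpha v_1)-\int L\beta\dive(\alpha U_1-\tilde\alpha\tilde u_1).
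\end{split}
\end{equation}

\subsection{Estimate of the remainder}
The smooth solution satisfies
\[
\rho_i\dot{\tilde u}_i=-\nabla\tilde P_i+2\mu_i\dive\D\tilde u_i+2\mu_i\D\tilde u_i\nabla\log\tilde\alpha_i-s_i(1-\tilde\alpha_i)F(\tilde w).
\]
We multiply by $\alpha_iv_i$, sum over $i$ and integrate by parts. The contribution of $\tilde P_2$ vanishes, and that of $\tilde P_1-\tilde P_2=L\tilde\alpha$ cancels the term with $L\tilde\alpha$ in \eqref{J}. We find $J=J_1+\dots+J_5$, with
\begin{align*}
J_1&=-\sum\rho_i\int\alpha_iv_i\cdot(\dot U_i-\dot{\tilde u}_i),\\
J_2&=-\sum2\mu_i\int\alpha_i\big(|\D v_i|^2+\D(U_i-\tilde u_i):\D v_i\big),\\
J_3&=-\int a\big(F(w)-F(\tilde w)\big)\cdot(v_1-v_2)+\int\beta F(\tilde w)\cdot\sum\alpha_iv_i,\\
J_4&=\sum2\mu_i\int v_i\cdot\D\tilde u_i\big(\nabla\alpha_i-\alpha_i\nabla\log\tilde\alpha_i\big),\\
J_5&=-\int L\beta\dive(\alpha U_1-\tilde\alpha\tilde u_1).
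\end{align*}
By \eqref{Ucomp} and Young's inequality, $J_1+J_2\le C\mathcal R$. Since $F$ is monotone,
\[
\big(F(w)-F(U_1-U_2)\big)\cdot(v_1-v_2)\ge0 .
\]
As $|F(U_1-U_2)-F(\tilde w)|\le C|\beta|$, we also have $J_3\le C\mathcal R$.

To estimate $J_4$, let $h_i=2\nabla\sqrt{\alpha_i}-\sqrt{\alpha_i}\nabla\log\tilde\alpha_i$, so that $|J_4|\le C\mathcal R+C\sum\|h_i\|_2^2$. Outside $B$ we have $\alpha_i\ge c_0$, hence $|h_i|\le C(|\beta|+|\nabla\beta|)$. On $B$ we use Lemma \ref{bernis} and \eqref{bad}:
\[
\int_B|h_i|^2\le C\big(1+\|\nabla\sqrt{\alpha_i}\|_4^2\big)|B|^{1/2}\le C(1+\|\Delta\alpha\|_2)\mathcal R .
\]

Finally, $\alpha U_1-\tilde\alpha\tilde u_1=(1-\zeta(\alpha))(\alpha\tilde j-\tilde\alpha\tilde u_1)$. The divergence of this field vanishes a.e.\ outside $B$ and is bounded by $C(1+|\nabla\alpha|)$. By H\"older's inequality and \eqref{bad},
\[
|J_5|\le C\|L\beta\|_2\,(1+\|\nabla\alpha\|_6)\,|B|^{1/3}\le C(1+\|\Delta\alpha\|_2^2)\mathcal R .
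\]
Thus $J\le C(1+\|\Delta\alpha\|_2^2)\mathcal R$. Since $\|\Delta\alpha\|_2^2\in L^1(0,T)$, Gronwall's lemma gives $\mathcal R=0$. Hence $\alpha=\tilde\alpha$ and $u_i=U_i=\tilde u_i$. \qed

\section{Proof of Theorem \ref{thm3}}
We consider flows which depend only on $x=x_1$ and have $j=0$, that is $u_1=\alpha_2w\,e_1$ and $u_2=-\alpha_1w\,e_1$ with $w$ scalar. The sum of the two momentum equations then only serves to define the common pressure. We divide the $i$-th momentum equation by $\alpha_i$ and take the difference. In terms of
\[
\sigma=\log(\alpha_1/\alpha_2),\qquad \lambda=(1-2\alpha)w,
\]
for which $\alpha_x=a\sigma_x$, system \eqref{sys} becomes equivalent to
\begin{equation}\label{oned}
\begin{cases}
\sigma_t+\lambda\sigma_x+w_x=0,\\
w_t+\frac12(\lambda w)_x-2w_{xx}=2(1-2\alpha)\sigma_xw_x-2aw\sigma_x^2 .
\end{cases}
\end{equation}
This is a transport equation coupled with a heat equation. The standard $H^s$ energy method gives a unique local smooth solution for smooth data, which continues as long as $\sigma$ and $w$ stay bounded in $W^{1,\infty}$. Using $\lambda_x=(1-2\alpha)w_x-2aw\sigma_x$, we see that the effective velocity $p=w+2\sigma_x$ satisfies
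\begin{equation}\label{p}
p_t+\lambda p_x=aw\sigma_x\,p .
\end{equation}

We take the data
\[
\alpha^n_0=\frac12+\frac{\sin(2\pi nx)}{4n},\qquad w^n_0=1,
\]
and we omit the index $n$. Let $M(t)$ be the supremum over $[0,t]$ of $\|\sigma\|_\infty+\|p\|_\infty+\|w\|_{W^{1,\infty}}$. We integrate \eqref{p} and the first equation of \eqref{oned} along characteristics, and we apply Duhamel's formula to the second equation. For $t\le1$ this gives $M(t)\le C+C\sqrt t\,(1+M(t))^3$, with $C$ independent of $n$. By continuity, the solutions exist on a common interval $[0,T_0]$, and $M(T_0)\le C$. This proves the uniform bounds in the statement.

These bounds imply $\|w-1\|_\infty\le Ct$ and $\big|\frac d{dt}\|p\|_2^2\big|\le C$. At $t=0$ we have $|\sigma_x|\ge4|\alpha_x|$, so $\|p\|_2^2=1+4\|\sigma_x\|_2^2\ge1+8\pi^2$. After decreasing $T_0$ independently of $n$, we have $\frac12\le w\le2$ and $\|p\|_2\ge6$ on $[0,T_0]$. In particular $\|\sigma_x\|_2\ge2$.

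By uniqueness the solution is $1/n$-periodic in $x$. It is uniformly Lipschitz and $\int\alpha=\frac12$, so that
\[
\big|\alpha-\tfrac12\big|+\Big|w-\int w\Big|\le\frac Cn .
\]
Since $a\ge\frac18$ for large $n$, integrating the second equation of \eqref{oned} yields
\[
-C\le\frac{d}{dt}\int w\le\frac Cn-2\int aw\sigma_x^2\le\frac Cn-\frac12 .
\]
Hence a subsequence converges uniformly to $\alpha=\frac12$, $u_1=-u_2=\frac12\bar w(t)e_1$, with $\bar w(0)=1$ and $\bar w(t)\le1-t/2$. For this triplet and the pair \eqref{basic} with $\varphi=0$ and $\psi=e_1$, identity \eqref{weak} would say that $\bar w$ is constant. So \eqref{weak} fails. \qed

\appendix
\section{Appendix}
The first lemma is a known inequality of Bernis type, see \cite{AB}. We include its short proof.

\begin{lemma}\label{bernis}
If $f\in H^2(\T)$ is nonnegative, then $\displaystyle\int|\nabla\sqrt f|^4\le\frac9{16}\int|\Delta f|^2$.
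\end{lemma}
\begin{proof}
By mollification, addition of a small constant and Fatou's lemma, we may assume that $f$ is smooth and positive. Let $Y=\int|\nabla f|^4/f^2$. Integrating by parts,
\[
Y=\int\frac{|\nabla f|^2\Delta f+2\nabla^2f\,\nabla f\cdot\nabla f}{f}\le Y^{1/2}\big(\|\Delta f\|_2+2\|\nabla^2f\|_2\big)=3Y^{1/2}\|\Delta f\|_2 .
\]
It remains to note that $Y=16\int|\nabla\sqrt f|^4$.
\end{proof}

\begin{lemma}\label{lower}
Let $d\le3$. If $f>0$ and $\|f\|_{H^2}+\int f^{-8}\le M$, then $f\ge c(M)>0$.
\end{lemma}
\begin{proof}
We may assume that $b=\min f\le1$. Since $H^2\subset C^{1/2}$, we have $f\le2b$ on a ball of radius $c(M)b^2$. Hence $M\ge c(M)b^{2d-8}$, and $2d-8<0$.
\end{proof}

The last lemma is an elementary form of the Aubin-Lions theorem.

\begin{lemma}\label{AL}
Let $s'<s$, and assume that each Fourier coefficient of $f^n$ is bounded in $H^1(0,T)$ for large $n$. If $f^n$ is bounded in $L^2_TH^s$, then a subsequence converges in $L^2_TH^{s'}$. If $f^n$ is bounded in $L^\infty_TH^s$, then a subsequence converges in $L^\infty_TH^{s'}$.
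\end{lemma}
\begin{proof}
By a diagonal argument, each Fourier coefficient converges uniformly on $[0,T]$ along a subsequence. In either norm, the frequencies larger than $N$ contribute at most $CN^{s'-s}$, uniformly in $n$.
\end{proof}

\end{document}
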